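\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\T}{\mathsf T}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{The exact worst-case error in Spearman rank-correlation compatibility}
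\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
From dimension ten on, some linear correlation matrices are not Spearman's rank correlation matrices. We determine by how much they can fail. The supremum, over all dimensions, of the entrywise distance from a correlation matrix to the nearest Spearman matrix equals
$\frac2\pi\sqrt{\pi^2-9}-\frac6\pi\arccos\frac3\pi=0.01808\ldots$.
Thus no choice of copulas improves the classical error bound of the Gaussian copula. We also find the exact worst-case distance among matrices of rank at most $k$, for every $k$, and give explicit bounds in each dimension. The proof combines a convexity property of spherical copulas with an eigenvalue estimate on the sphere.
\end{abstract}

\section{Introduction}

Embrechts, McNeil, and Straumann \cite[Section~6.2]{EMS2002} asked whether every linear correlation matrix is a Spearman's rank correlation matrix. The answer is now known in each dimension, and it is negative from dimension ten on. A risk manager who has estimated a matrix and needs a copula to match it may therefore have to accept an error. This leads to the quantitative form of their question:
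\begin{equation}\label{eq:Q}
\mbox{How far can a linear correlation matrix be from every Spearman matrix?}
\end{equation}
We answer \eqref{eq:Q} exactly, both over all matrices and over the matrices of any given rank.

Write $\Pcal_d$ for the set of $d\times d$ linear correlation matrices and $\Scal_d$ for the set of $d\times d$ Spearman matrices. Thus $S\in\Scal_d$ means that $S_{ij}=3\E[U_iU_j]$ for some random variables $U_1,\ldots,U_d$, each uniform on $[-1,1]$. The set $\Scal_d$ is a closed convex subset of $\Pcal_d$ \cite[Proposition~2.1]{WWW2019}. For $R\in\Pcal_d$, put
\[
\dist(R)=\min_{S\in\Scal_d}\max_{i,j}|R_{ij}-S_{ij}|.
\]
The worst-case errors in dimension $d$ and in rank $k$ are
\[
\delta_d=\max_{R\in\Pcal_d}\dist(R),\qquad
\Delta_k=\sup\{\dist(R):d\ge1,\ R\in\Pcal_d,\ \operatorname{rank}(R)\le k\}.
\]

Devroye and Letac \cite{DL2015} proved that $\delta_d=0$ for $d\le9$, and Wang, Wang, and Wang \cite{WWW2019} that $\delta_d>0$ for $d\ge12$. Wang and Zhang \cite{WZ2026} completed the classification by showing that $\delta_d>0$ exactly when $d\ge10$. Phillips \cite{Phillips2026} independently treated $d\ge11$ and found the threshold for arcsine margins. These papers decide whether the error vanishes and do not estimate its size.

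The standard upper bound comes from the Gaussian copula with parameter $R$; see \cite[Section~6.2]{EMS2002} and \cite[Section~4]{WWW2019}. Its Spearman matrix has entries $h_\infty(R_{ij})$, where
\[
h_\infty(\rho)=\frac6\pi\arcsin\frac\rho2 .
\]
The relative error in each entry is at most $(\pi-3)/\pi$, and the absolute error is at most
\begin{equation}\label{eq:Dinf}
\Delta_\infty:=\max_{0\le\rho\le1}\bigl(\rho-h_\infty(\rho)\bigr)
=\frac2\pi\sqrt{\pi^2-9}-\frac6\pi\arccos\frac3\pi=0.01808\ldots.
\end{equation}
The maximum is attained only at $\rho_\infty=2\sqrt{1-9/\pi^2}$. For a particular $R$ one can often do much better, for example by adjusting the Gaussian parameter as in Ghosh and Henderson \cite{GH2003}. Our first result contains the classification of \cite{WZ2026} and shows that, in the worst case, no copula does better.

\begin{theorem}\label{thm:dimension}
The sequence $(\delta_d)$ is nondecreasing, with $\delta_d=0$ for $d\le9$, $\delta_d>2\cdot10^{-5}$ for $d\ge10$, and
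\[
\lim_{d\to\infty}\delta_d=\Delta_\infty .
\]
More precisely, there are constants $c_1,c_2>0$ such that, for all large $d$,
\begin{equation}\label{eq:rate}
\frac{c_1}{\sqrt d}\le\Delta_\infty-\delta_d\le c_2\,\frac{\log\log d}{\log d}.
\end{equation}
\end{theorem}

The limit follows from an exact formula in each rank. Let $\bX$ be uniform on the unit sphere $\Sph^{k-1}\subset\R^k$, and let $h_k(\rho)$ be the Spearman correlation of $X_1$ and $\rho X_1+\sqrt{1-\rho^2}\,X_2$.

\begin{theorem}\label{thm:rank}
For every $k\ge3$,
\[
\Delta_k=\max_{0\le\rho\le1}\bigl(\rho-h_k(\rho)\bigr).
\]
This number is positive exactly when $k\ge4$. Moreover, $\delta_d\le\Delta_k$ whenever $d<(k+1)(k+2)/2$.
\end{theorem}

For example, $h_5(\rho)=(69\rho+\rho^3)/70$. Hence $\Delta_5=1/(105\sqrt3)<0.0055$, and this bounds the error in every dimension up to $20$. The Gaussian copula is also optimal when the tolerated error depends on the size of the entry.

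\begin{theorem}\label{thm:pointwise}
For a continuous function $\tau:[0,1]\to[0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $d$ and every $R\in\Pcal_d$, some $S\in\Scal_d$ satisfies $|R_{ij}-S_{ij}|\le\tau(|R_{ij}|)$ for all $i,j$.
\item[(b)] $\tau(\rho)\ge\rho-h_\infty(\rho)$ for all $\rho\in[0,1]$.
\end{enumerate}
In particular, $(\pi-3)/\pi$ is the smallest relative error that can be guaranteed in all dimensions.
\end{theorem}

We do not determine $\delta_d$ for any fixed $d\ge10$, and the true rate in \eqref{eq:rate} remains open.

The upper bounds use the spherical construction and the reduction to extreme points of Devroye and Letac \cite{DL2015}. Frostig and Wang \cite{FW2014} use a rank bound in a similar way for the positive semidefinite Grothendieck problem. For the lower bounds, we take a fine net of the sphere and test pairs of points at a fixed angle. This idea is due to Feige and Schechtman \cite{FS2002}, who used it for the maximum-cut problem; see also O'Donnell and Wu \cite{OW2008} and, for fixed rank, de Oliveira Filho and Vallentin \cite{OV2018}. In our setting, a copula gives a random function on the sphere whose values are uniform only on average over its realizations. We encode this constraint by a convex penalty built from the regression function of the spherical copula. The main new step is to show that the spherical copula maximizes the penalized correlation for every $k\ge4$, with no error term.

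Section~\ref{sec:construction} introduces the copulas and the extremal matrices. Section~\ref{sec:optimality} proves their optimality, which gives Theorems~\ref{thm:rank} and~\ref{thm:pointwise}. Section~\ref{sec:dimension} treats dimension ten and proves Theorem~\ref{thm:dimension}.

\section{Construction of the copulas and the extremal matrices}
\label{sec:construction}

Fix $k\ge3$. The coordinate $X_1$ has density $\gamma_k(1-t^2)^{(k-3)/2}$ on $[-1,1]$, where $\gamma_k$ is a normalizing constant. Set
\begin{equation}\label{eq:f}
f(t)=2\gamma_k\int_0^t(1-u^2)^{(k-3)/2}\,du .
\end{equation}
Then $f$ is odd and increasing, and $f(X_1)$ is uniform on $[-1,1]$. Throughout, $\sigma=\sqrt{1-\rho^2}$, so that
\[
h_k(\rho)=3\E[f(X_1)f(\rho X_1+\sigma X_2)].
\]
The function $h_k$ is continuous and odd, $h_k(1)=1$, and $h_3(\rho)=\rho$. The pair $(X_1,X_2)$ has density
\begin{equation}\label{eq:planar}
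p_k(\bz)=\frac{k-2}{2\pi}(1-\|\bz\|^2)^{(k-4)/2}\,\mathbf 1_{\{\|\bz\|<1\}} .
\end{equation}
If $R\in\Pcal_d$ has rank at most $k$, write $R_{ij}=\bc_i^\T\bc_j$ with $\bc_i\in\Sph^{k-1}$. By rotational invariance, the variables $U_i=f(\bc_i^\T\bX)$ show that
\begin{equation}\label{eq:upper}
\bigl(h_k(R_{ij})\bigr)_{i,j}\in\Scal_d .
\end{equation}

To define the extremal matrices, let $0<\varepsilon<1$ and take a maximal $\varepsilon$-separated set $\{\bc_1,\ldots,\bc_n\}\subset\Sph^{k-1}$. Comparing volumes gives $n\le(3/\varepsilon)^k$. By maximality, there is a Borel map $\iota:\Sph^{k-1}\to\{1,\ldots,n\}$ with $\|\bx-\bc_{\iota(\bx)}\|\le\varepsilon$ for all $\bx$. The matrix
\begin{equation}\label{eq:net}
R^{k,\varepsilon}=(\bc_i^\T\bc_j)_{i,j}\in\Pcal_n
\end{equation}
has rank at most $k$. Before studying it, we establish two properties of $h_k$.

\begin{lemma}\label{lem:shape}
Let $k\ge4$. Then $h_k(\rho)<\rho$ on $(0,1)$, and $\rho-h_k(\rho)$ attains its maximum over $[0,1]$ at a point $\rho_k\in[1/2,1)$.
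\end{lemma}

\begin{proof}
Let $|\rho|<1$, $\ell(\bz)=\rho z_1+\sigma z_2$, and $\mathbf v=(1,-\rho/\sigma)^\T$. Then $\partial_\rho\ell=\mathbf v^\T\bz$, and $\ell$ is constant in the direction $\mathbf v$. Since $\nabla p_{k+2}=-k\bz p_k$ and $p_{k+2}$ vanishes on the unit circle, integration by parts in this direction gives
\begin{equation}\label{eq:hprime}
h_k'(\rho)=3\int f(z_1)f'(\ell)\,\mathbf v^\T\bz\;p_k\,d\bz
=\frac{12\gamma_k^2}{k}\int\bigl[(1-z_1^2)(1-\ell^2)\bigr]^{(k-3)/2}p_{k+2}\,d\bz .
\end{equation}
Write $\rho=\cos\alpha$ and choose polar coordinates in which $z_1=r\cos(\theta+\alpha/2)$ and $\ell=r\cos(\theta-\alpha/2)$. Under $p_{k+2}$, the law of $(r,\theta)$, with $\theta$ taken modulo $2\pi$, does not depend on $\rho$. With $q=r^2/2<1/2$ and $w=\cos2\theta$,
\[
(1-z_1^2)(1-\ell^2)=1-2q(1+\rho w)+q^2(\rho+w)^2
=\bigl(q\rho-(1-q)w\bigr)^2+(1-2q)(1-w^2).
\]
For almost every $(r,\theta)$, the square root of this expression is strictly convex in $\rho$. As $k-3\ge1$, it follows that $h_k'$ is strictly convex. It is also even, so it is strictly increasing on $[0,1)$. Hence $\rho-h_k(\rho)$ is strictly concave on $[0,1]$, and it vanishes at both endpoints. Finally, Jensen's inequality gives $h_k'(1/2)\le\int_0^1h_k'=1$, so the maximizer is at least $1/2$.
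\end{proof}

For $k=5$, we have $\gamma_5=3/4$, $\E[q]=1/7$, and $\E[q^2]=2/63$. Then \eqref{eq:hprime} gives $h_5'(\rho)=(69+3\rho^2)/70$, which is the example in the introduction.

\begin{lemma}\label{lem:limit}
As $k\to\infty$, uniformly in $\rho\in[-1,1]$,
\[
h_k(\rho)=h_\infty(\rho)+\frac{b(\rho)}{k}+O(k^{-2}),
\qquad b(\rho)=\frac{3\rho(1-\rho^2)}{\pi(4-\rho^2)^{3/2}} .
\]
\end{lemma}

\begin{proof}
For $u_1,u_2,u_3\in L^1(\R^2)$ and $\ell$ as above, define
\[
J(u_1,u_2,u_3)=3\iiint\sgn(x_1-y_1)\sgn\bigl(\ell(\bx-\bz)\bigr)\,u_1(\bx)u_2(\by)u_3(\bz)\,d\bx\,d\by\,d\bz .
\]
This is a trilinear form of norm at most $3$. Since $f(t)=\E[\sgn(t-X_1)]$, we have $h_k(\rho)=J(q_k,q_k,q_k)$, where $q_k$ is the density of $\sqrt k\,(X_1,X_2)$.

Let $\varphi_s$ be the $\mathrm N(0,sI_2)$ density and put $r=\|\bx\|$. Expanding the logarithm of \eqref{eq:planar} gives, for $r\le k^{1/8}$,
\[
q_k(\bx)=\varphi_1(\bx)\Bigl(1-\frac{r^4/4-2r^2+2}{k}+O\Bigl(\frac{1+r^8}{k^2}\Bigr)\Bigr).
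\]
For $k\ge8$ we have $q_k\le e^{-r^2/4}$, so the region $r>k^{1/8}$ contributes $O(k^{-2})$ in $L^1$. Also $\partial_s^2\varphi_s|_{s=1}=(r^4/4-2r^2+2)\varphi_1$. Therefore
\[
q_k=\varphi_1-k^{-1}\partial_s^2\varphi_s|_{s=1}+O(k^{-2})\quad\text{in }L^1 .
\]
The signs of two centered jointly Gaussian variables with correlation $a$ have correlation $\frac2\pi\arcsin a$. Thus
\[
A(s_1,s_2,s_3):=J(\varphi_{s_1},\varphi_{s_2},\varphi_{s_3})=\frac6\pi\arcsin(\rho e^{\zeta}),
\qquad \zeta=\log\frac{s_1}{\sqrt{(s_1+s_2)(s_1+s_3)}} .
\]
By trilinearity, $h_k(\rho)=A-k^{-1}\nabla^2A+O(k^{-2})$, where $A$ and its Laplacian $\nabla^2A$ are evaluated at $(1,1,1)$. At this point $e^\zeta=1/2$, $\|\nabla\zeta\|^2=3/8$, and $\nabla^2\zeta=-1/2$. With $a=\rho/2$, we get $A=h_\infty(\rho)$ and
\[
\nabla^2A=\frac6\pi\Bigl(\frac{3a}{8(1-a^2)^{3/2}}-\frac{a}{2(1-a^2)^{1/2}}\Bigr)=-b(\rho).\qedhere
\]
\end{proof}

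\section{Optimality of the spherical copulas}
\label{sec:optimality}

Fix $k\ge4$ and $\rho\in(0,1)$, and put $m=\rho(1+\rho^2)/2$. Given $\bX$, let $\bY$ be uniform among the unit vectors with $\bX^\T\bY=\rho$. The pair $(\bX,\bY)$ is exchangeable, and $(X_1,Y_1)$ has the law of $(X_1,\rho X_1+\sigma X_2)$. The operator
\[
T\phi(\bx)=\E[\phi(\bY)\mid\bX=\bx]
\]
is a self-adjoint contraction on $L^2(\Sph^{k-1})$, taken with the uniform probability measure. It commutes with orthogonal transformations.

Let $W$ be a coordinate of a uniform point on $\Sph^{k-2}$. Its density is proportional to $(1-w^2)^{(k-4)/2}$, and $\E[W^2]=1/(k-1)$, $\E[W^4]=3/(k^2-1)$. The regression function
\[
g(t)=\E[f(Y_1)\mid X_1=t]=\E\bigl[f\bigl(\rho t+\sigma\sqrt{1-t^2}\,W\bigr)\bigr]
\]
is odd and continuous on $[-1,1]$. The next two lemmas compare its slope and the spectrum of $T$ with the same number $m$.

\begin{lemma}\label{lem:regression}
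The ratio $g'/f'$ is nondecreasing on $[0,1)$, and $g'(0)/f'(0)\ge m$.
\end{lemma}

\begin{proof}
Put $s=\sqrt{1-t^2}$ and $y=\rho t+\sigma sW$, and denote derivatives in $t$ by dots. Direct computation gives
\begin{equation}\label{eq:y}
t\dot y-y=-\frac{\sigma W}{s},\qquad
s^2\ddot y=-\frac{\sigma W}{s},\qquad
s^2\dot y^2=1-y^2-\sigma^2(1-W^2).
\end{equation}
By \eqref{eq:f},
\begin{equation}\label{eq:ode}
(1-y^2)f''(y)=-(k-3)yf'(y).
\end{equation}
The last identity in \eqref{eq:y} and \eqref{eq:ode} show that $\dot y^2f''(y)$ and $(1-W^2)f''(y)$ are bounded, locally uniformly in $t\in(-1,1)$. We may therefore differentiate twice under the expectation. We may also integrate by parts against the density of $W$, which gives
\[
\sigma s\,\E[(1-W^2)f''(y)]=(k-2)\E[Wf'(y)].
\]
Combining these identities,
\[
s^2g''(t)=\E[s^2\dot y^2f''(y)+s^2\ddot yf'(y)]
=-(k-3)\E[yf'(y)]-(k-1)\frac\sigma s\E[Wf'(y)].
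\]
Since $g'(t)=\E[\dot yf'(y)]$, we obtain
\[
s^2f'(t)\Bigl(\frac{g'}{f'}\Bigr)'(t)=s^2g''(t)+(k-3)tg'(t)=-2(k-2)\frac\sigma s\E[Wf'(y)].
\]
Now $W$ is symmetric, and $f'$ is even and nonincreasing on $[0,1]$. For $t,w\ge0$ we have $f'(\rho t+\sigma sw)\le f'(\rho t-\sigma sw)$, so $\E[Wf'(y)]\le0$. This proves the monotonicity.

For the second claim, use $(1-x)^a\ge1-\max\{1,a\}x$ for $x\in[0,1]$ and $a>0$:
\[
\frac{g'(0)}{f'(0)}=\rho\,\E\bigl[(1-\sigma^2W^2)^{(k-3)/2}\bigr]
\ge\rho\Bigl(1-\max\Bigl\{1,\frac{k-3}2\Bigr\}\frac{\sigma^2}{k-1}\Bigr)
\ge\rho\Bigl(1-\frac{\sigma^2}2\Bigr)=m.\qedhere
\]
\end{proof}

The space $L^2(\Sph^{k-1})$ is the orthogonal sum of the spaces of spherical harmonics of degrees $l\ge0$. By the Funk--Hecke theorem, $T$ acts on the harmonics of degree $l$ as a scalar $\lambda_l$. Applying $T$ to $(x_1+\mathrm ix_2)^l$ and evaluating at $(1,0,\ldots,0)$ gives $\lambda_l=\E[(\rho+\mathrm i\sigma W)^l]$. We need the condition
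\begin{equation}\label{eq:spectral}
\lambda_l\le m\quad\text{for every odd }l\ge3 .
\end{equation}

\begin{lemma}\label{lem:spectral}
If $\rho\in[1/2,1)$, then \eqref{eq:spectral} holds for every $k\ge4$. For each fixed $\rho\in(0,1)$, it holds for all sufficiently large $k$.
\end{lemma}

\begin{proof}
We have $\lambda_3=\rho^3-3\rho\sigma^2/(k-1)\le m$. For $l\ge5$, since $|\rho+\mathrm i\sigma W|\le1$,
\[
|\lambda_l|\le\E[(\rho^2+\sigma^2W^2)^2]=\rho^4+\frac{2\rho^2\sigma^2}{k-1}+\frac{3\sigma^4}{k^2-1}.
\]
As $k$ increases, the right side decreases to $\rho^4<m$. At $k=4$ it equals $(8\rho^4+4\rho^2+3)/15$, and
\[
m-\frac{8\rho^4+4\rho^2+3}{15}=\frac{(1-\rho)(16\rho^3+\rho^2+9\rho-6)}{30},
\]
which is positive on $[1/2,1)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:spectral}, and let $R=R^{k,\varepsilon}\in\Pcal_n$ be the matrix in \eqref{eq:net}. For every $S\in\Scal_n$, there are indices $i,j$ and a sign $\eta\in\{-1,1\}$ such that
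\[
|\eta R_{ij}-\rho|\le2\varepsilon\qquad\text{and}\qquad\eta S_{ij}\le h_k(\rho).
\]
In particular, $\dist(R^{k,\varepsilon})\ge\rho-h_k(\rho)-2\varepsilon$.
\end{theorem}

\begin{proof}
Define the even function
\[
\psi(u)=2\int_0^ug(f^{-1}(v))\,dv,\qquad u\in[-1,1].
\]
Then $\psi''(f(t))=2g'(t)/f'(t)$, so Lemma~\ref{lem:regression} has two consequences. First, $\psi(u)-mu^2$ is convex on $[-1,1]$. Second, $\psi'$ is convex on $[0,1]$ and vanishes at $0$. Hence $\psi'(u)/u$ is nondecreasing on $(0,1]$, and $v\mapsto\psi(\sqrt v)$ is convex on $[0,1]$. Its tangent at $v=f(t)^2$ gives
\begin{equation}\label{eq:tangent}
\psi(u)\ge\psi(f(t))+\frac{g(t)}{f(t)}\bigl(u^2-f(t)^2\bigr),
\qquad |u|\le1,\quad 0<|t|\le1 .
\end{equation}
The same monotonicity shows that $0\le g/f\le g(1)/f(1)\le1$.

For a measurable $\phi:\Sph^{k-1}\to[-1,1]$, set
\[
\Lambda(\phi)=\tfrac12\E\bigl[\phi(\bX)\phi(\bY)-\phi(\bX)\phi(-\bY)\bigr]-\E[\psi(\phi(\bX))].
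\]
Steps 1 and 2 show that
\begin{equation}\label{eq:key}
\Lambda(\phi)\le\frac{h_k(\rho)}3-\E[\psi(f(X_1))]\qquad\text{for every such }\phi,
\end{equation}
and Step 3 applies this inequality to a copula.

\medskip
\noindent\emph{Step 1: Reducing to an odd function of one coordinate.}
Let $\phi_o(\bx)=(\phi(\bx)-\phi(-\bx))/2$. Since $T$ preserves parity, the first term of $\Lambda(\phi)$ equals $\langle\phi_o,T\phi_o\rangle$. Since $\psi$ is even and convex, $\E[\psi(\phi_o(\bX))]\le\E[\psi(\phi(\bX))]$. We may thus assume that $\phi$ is odd. After a rotation, we may also assume that $\E[X_j\phi(\bX)]=0$ for $j\ge2$.

Put $v(t)=\E[\phi(\bX)\mid X_1=t]$, $\bar\phi(\bx)=v(x_1)$, and $\xi=\phi-\bar\phi$. Both $v$ and $\xi$ are odd, and $|v|\le1$. The function $\xi$ is orthogonal to all functions of $x_1$, including $T\bar\phi$, and also to $x_2,\ldots,x_k$. In particular, its expansion contains only odd degrees $l\ge3$. By \eqref{eq:spectral},
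\[
\langle\phi,T\phi\rangle=\langle\bar\phi,T\bar\phi\rangle+\langle\xi,T\xi\rangle
\le\langle\bar\phi,T\bar\phi\rangle+m\|\xi\|^2 .
\]
The conditional Jensen inequality for $\psi(u)-mu^2$ gives
\[
\E[\psi(\phi(\bX))]\ge\E[\psi(\bar\phi(\bX))]+m\bigl(\|\phi\|^2-\|\bar\phi\|^2\bigr)
=\E[\psi(\bar\phi(\bX))]+m\|\xi\|^2 .
\]
Subtracting, we find $\Lambda(\phi)\le\Lambda(\bar\phi)$.

\medskip
\noindent\emph{Step 2: The one-dimensional inequality.}
By \eqref{eq:planar} and $k\ge4$, the density $p(s,t)$ of $(X_1,Y_1)$ is a nonincreasing function of $s^2+t^2-2\rho st$. Hence $K(s,t)=p(s,t)-p(s,-t)$ is symmetric and nonnegative on $(0,1)^2$. On this square,
\[
2v(s)v(t)\le v(s)^2\frac{f(t)}{f(s)}+v(t)^2\frac{f(s)}{f(t)} .
\]
Because $f$ is odd, $\int_0^1f(t)K(s,t)\,dt$ equals $g(s)$ times the density of $X_1$ at $s$. Therefore
\begin{align*}
\E[v(X_1)v(Y_1)]&=2\int_0^1\!\!\int_0^1v(s)v(t)K(s,t)\,dt\,ds\\
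&\le2\int_0^1\!\!\int_0^1\frac{v(s)^2}{f(s)}f(t)K(s,t)\,dt\,ds
=\E\Bigl[v(X_1)^2\frac{g(X_1)}{f(X_1)}\Bigr].
\end{align*}
Applying \eqref{eq:tangent} with $t=X_1$ and $u=v(X_1)$ yields
\[
\Lambda(\bar\phi)\le\E[f(X_1)g(X_1)]-\E[\psi(f(X_1))].
\]
As $\E[f(X_1)g(X_1)]=h_k(\rho)/3$, this proves \eqref{eq:key}.

\medskip
\noindent\emph{Step 3: Averaging over the copula.}
Write $S_{ij}=3\E[U_iU_j]$, where each $U_i$ is uniform on $[-1,1]$ and $(U_1,\ldots,U_n)$ is independent of $(\bX,\bY)$. Apply \eqref{eq:key} to each realization of the random function $\phi(\bx)=U_{\iota(\bx)}$ and take expectations. Both $U_{\iota(\bX)}$ and $f(X_1)$ are uniform on $[-1,1]$, so the terms involving $\psi$ cancel. What remains is
\[
\tfrac12\E\bigl[S_{\iota(\bX),\iota(\bY)}-S_{\iota(\bX),\iota(-\bY)}\bigr]\le h_k(\rho).
\]
Thus there are unit vectors $\bx,\by$ with $\bx^\T\by=\rho$ and a sign $\eta$ such that $\eta S_{ij}\le h_k(\rho)$ for $i=\iota(\bx)$ and $j=\iota(\eta\by)$. Finally,
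\[
|\eta R_{ij}-\rho|=|\bc_i^\T\bc_j-\eta\,\bx^\T\by|\le\|\bc_i-\bx\|+\|\bc_j-\eta\by\|\le2\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
For $k=3$, \eqref{eq:upper} and $h_3(\rho)=\rho$ give $\Delta_3=0$. Let $k\ge4$. Since $h_k$ is odd, \eqref{eq:upper} and Lemma~\ref{lem:shape} give $\Delta_k\le\rho_k-h_k(\rho_k)$, and the right side is positive. As $\rho_k\in[1/2,1)$, Lemma~\ref{lem:spectral} allows us to apply Theorem~\ref{thm:lower} with $\rho=\rho_k$. Hence
\begin{equation}\label{eq:netbound}
\Delta_k\ge\dist(R^{k,\varepsilon})\ge\rho_k-h_k(\rho_k)-2\varepsilon,
\end{equation}
and letting $\varepsilon\downarrow0$ proves the formula.

The distance to a convex set is a convex function, so $\delta_d$ is attained at an extreme point of $\Pcal_d$. The rank $r$ of an extreme point satisfies $r(r+1)/2\le d$, by Ycart \cite{Ycart1985} and Grone, Pierce, and Watkins \cite{GPW1990}. If $d<(k+1)(k+2)/2$, then $r\le k$, and so $\delta_d\le\Delta_k$.
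\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
The Gaussian copula shows that (b) implies (a). Assume (a), fix $\rho\in(0,1)$, and take $k$ large enough for \eqref{eq:spectral} to hold. Applying (a) to $R^{k,\varepsilon}$ and then Theorem~\ref{thm:lower}, we find $t\in[0,1]$ with $|t-\rho|\le2\varepsilon$ and $\tau(t)\ge\rho-h_k(\rho)-2\varepsilon$. Let $\varepsilon\downarrow0$ and then $k\to\infty$. By the continuity of $\tau$ and Lemma~\ref{lem:limit}, $\tau(\rho)\ge\rho-h_\infty(\rho)$. At $\rho=0$ and $\rho=1$ this inequality is trivial. The last assertion follows because $\inf_{0<\rho\le1}h_\infty(\rho)/\rho=3/\pi$.
\end{proof}

\section{The error in a given dimension}
\label{sec:dimension}

For the lower bound in dimension ten, we use the matrix of Wang and Zhang \cite{WZ2026} and make their fourth-moment obstruction quantitative. Let $C$ be the $10\times4$ matrix whose rows are the four vectors $(0,s_1,s_2,s_3)/\sqrt3$, with $s_j\in\{-1,1\}$ and $s_1s_2s_3=1$, and the six vectors $(\mathbf e_1\pm\sqrt2\,\mathbf e_j)/\sqrt3$, with $j\in\{2,3,4\}$. Put $R_{10}=CC^\T\in\Pcal_{10}$.

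\begin{lemma}\label{lem:ten}
We have $\dist(R_{10})>2\cdot10^{-5}$.
\end{lemma}

\begin{proof}
Direct expansion gives $C^\T C=\operatorname{diag}(2,8/3,8/3,8/3)$ and, for $\mathbf v=(x,\by)\in\R\times\R^3$,
\begin{equation}\label{eq:quartic}
\sum_{i=1}^{10}(C\mathbf v)_i^4=\frac23\bigl(2\|\by\|^4+4x^2\|\by\|^2+x^4\bigr)
\ge\frac23\bigl(\sqrt2\,\|\by\|^2+x^2\bigr)^2 .
\end{equation}
Suppose that some $S\in\Scal_{10}$ is within $\delta=2\cdot10^{-5}$ of $R_{10}$ in every entry. Write $S=\E[\bZ\bZ^\T]$, where each $Z_i$ is uniform on $[-\sqrt3,\sqrt3]$. Let $B=(C^\T C)^{-1}C^\T$ and $\bV=B\bZ$. We have $BR_{10}B^\T=I_4$, and each row of $B$ has $\ell^1$ norm at most $\sqrt3$. Hence $\E[V_j^2]\ge1-3\delta$ for each $j$. By \eqref{eq:quartic} and Jensen's inequality,
\begin{equation}\label{eq:fourth}
\sum_{i=1}^{10}\E[(C\bV)_i^4]\ge\frac23(3\sqrt2+1)^2(1-3\delta)^2>18.3 .
\end{equation}

The matrix $CB$ is an orthogonal projection with diagonal entries $3/8$ and $5/12$. Thus $(C\bV)_i^2\le\frac5{12}\|\bZ\|^2\le12.5$. Moreover, $\mathbf D=C\bV-\bZ$ satisfies $\bZ^\T\mathbf D\le0$ and
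\[
\beta^2:=\E\bigl[\|\mathbf D\|^2\bigr]=10-\E\bigl[\|C\bV\|^2\bigr]\le30\delta .
\]
For $z^2\le3$ and $w^2\le12.5$,
\[
w^4-z^4-4z^3(w-z)=(3z^2+2zw+w^2)(w-z)^2\le34(w-z)^2 .
\]
Also $\E[Z_i^4]=9/5$ and $\E[(Z_i^3-\frac95Z_i)^2]=\frac{27}7-\frac{81}{25}<\frac58$. Using $\bZ^\T\mathbf D\le0$ and Cauchy--Schwarz, we obtain
\[
\sum_{i=1}^{10}\E[(C\bV)_i^4]
\le18+4\sum_{i=1}^{10}\E\bigl[(Z_i^3-\tfrac95Z_i)D_i\bigr]+34\beta^2
\le18+10\beta+34\beta^2 .
\]
Since $\beta<0.025$, the right side is less than $18.3$, contrary to \eqref{eq:fourth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Principal submatrices of Spearman matrices are Spearman matrices. Hence $\dist(\operatorname{diag}(R,1))\ge\dist(R)$, and $(\delta_d)$ is nondecreasing. Theorem~\ref{thm:rank} with $k=3$ gives $\delta_d=0$ for $d\le9$, and Lemma~\ref{lem:ten} gives the bound for $d\ge10$.

By Lemma~\ref{lem:limit}, $\rho-h_k(\rho)$ converges uniformly to $\rho-h_\infty(\rho)$. The limit has the unique maximizer $\rho_\infty$ on $[0,1]$, so $\rho_k\to\rho_\infty$. Evaluating the expansion in that lemma at $\rho_\infty$ and at $\rho_k$, and using Theorem~\ref{thm:rank}, we get
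\[
\Delta_\infty-\frac{b(\rho_\infty)}k+O(k^{-2})\le\Delta_k\le\Delta_\infty-\frac{b(\rho_k)}k+O(k^{-2}).
\]
Consequently,
\begin{equation}\label{eq:expansion}
k(\Delta_\infty-\Delta_k)\to b(\rho_\infty)>0 .
\end{equation}
For $k=\lfloor\sqrt{2d}\rfloor$, we have $d<(k+1)(k+2)/2$ and thus $\delta_d\le\Delta_k$. With \eqref{eq:expansion}, this gives the first inequality in \eqref{eq:rate}.

For the second, take $k=\lfloor\log d/(2\log\log d)\rfloor$ and $\varepsilon=1/k$. When $d$ is large, the matrix $R^{k,\varepsilon}$ has dimension at most $(3k)^k\le d$. Monotonicity, \eqref{eq:netbound}, and \eqref{eq:expansion} then give
\[
\delta_d\ge\Delta_k-\frac2k=\Delta_\infty-O\Bigl(\frac{\log\log d}{\log d}\Bigr).
\]
This proves \eqref{eq:rate}, and in particular $\delta_d\to\Delta_\infty$.
\end{proof}

\end{document}
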